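\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\ind}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Growing subtrees and the sub-critical phase\\
of the contact process on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We dominate the contact process on an arbitrary graph by a reversible Markov chain whose states are finite subtrees of the graph. It follows that the process has a sub-critical phase as soon as the connected sets containing a given vertex have bounded average degree.

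This yields a short and self-contained proof of the theorem of M\'enard and Singh that the critical infection rate is positive on random geometric graphs and on Poisson--Delaunay triangulations in any dimension. It also yields their general criterion in terms of cumulative merging, with an explicit bound, and for every expansion exponent $\alpha>1$ instead of $\alpha\geq 5/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is concerned with the extinction of the contact process on graphs whose degrees are unbounded. In this model, due to Harris \cite{Harris}, the vertices of a graph $G$ are either healthy or infected, and they evolve according to two rules:
\begin{itemize}
\item an infected vertex recovers at rate $1$;
\item an infected vertex transmits the infection to each of its neighbours at rate $\lambda>0$.
\end{itemize}
The critical rate $\lambda_c$ is the supremum of the values of $\lambda$ for which an initially finite infection almost surely disappears. Background can be found in \cite{Li}.

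\medskip

When the degrees are bounded, a comparison with a branching process shows that $\lambda_c>0$. Otherwise this may be false, because a vertex of large degree keeps the infection alive for a time which is exponential in its degree. Pemantle \cite{Pem} showed that $\lambda_c=0$ on some Galton--Watson trees whose degrees have moments of all orders. It is now known that such a tree has $\lambda_c>0$ exactly when the offspring law has an exponential moment \cite{HD,BNNS}.

\medskip

For graphs with many cycles, the basic result is that of M\'enard and Singh \cite{MS}, who proved that $\lambda_c>0$ on random geometric graphs and Delaunay triangulations. They group the vertices of large degree into clusters by a procedure called cumulative merging, show by a multiscale analysis that these clusters are finite, and then control the infection by an induction over the clusters, using an auxiliary branching process. We know of no other proof of their theorem; see also the discussion in \cite{JLM}. The one given here needs none of these three steps. It rests on the following idea.

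\bigskip

\noindent\textit{Heuristic.} Start with one infected vertex. Whenever a healthy vertex gets infected, record the vertex which infected it as its parent, and forbid a vertex to recover as long as it has a child. This can only help the infection. The state of the system is now a subtree of $G$, which gains each available edge at rate $\lambda$ and loses each leaf at rate $1$. These two moves are inverse to each other, so the dynamics is reversible and gives weight $\lambda^{|T|}$ to a tree $T$. Hence the infection should die out if the number of subtrees of size $n$ grows at most exponentially with $n$, and $\lambda$ is small. This is a question about the graph alone, and the answer is positive if large degrees are rare on average along connected sets.

\bigskip

Blocking recoveries in this way is a known device when $G$ is itself a tree. The resulting process is then a rooted version of the uniform model, whose reversibility was exploited by Puha \cite{Puha}. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} let a vertex recover only when its descendants are healthy, and relate extinction times to stationary measures. Komj\'athy, Seiler and Valesin \cite{KSV} extend that method to trees of cliques by fixing a spanning tree and increasing the rates along it. What seems to be new here is to let the infection choose the tree, and to keep this tree as part of the state. Both the domination and the reversibility then hold on every graph.

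\medskip

In Section \ref{sec:tree} we make the heuristic rigorous and deduce an extinction criterion which involves only sums of degrees (Theorem \ref{theo:criterion}). In Section \ref{sec:random} we check this criterion by a union bound for the two random graphs, and so obtain the main theorem of \cite{MS}.

\begin{theo}\label{theo:main}
Let $\kP$ be a Poisson point process on $\R^d$ with Lebesgue intensity. Let $G$ be either the infinite component of a supercritical random geometric graph on $\kP$, or the Delaunay triangulation of $\kP$. Then $\lambda_c(G)$ is almost surely equal to a strictly positive constant.
\end{theo}

M\'enard and Singh derive this result from a statement about general graphs, namely that $\lambda_c>0$ whenever cumulative merging with exponent $\alpha\geq 5/2$ creates no infinite cluster. We do not need that statement, but Section \ref{sec:CMP} shows that it also follows from our criterion, for all $\alpha>1$ (Theorem \ref{theo:CMP}). Section \ref{sec:questions} contains some questions. No result of \cite{MS} is used in the proofs.

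\section{Growing subtrees on a locally finite graph}\label{sec:tree}

\subsection{Definitions}

Let $G=(V,E)$ be a simple, connected and locally finite graph with a distinguished vertex $o$. We write $\dist$ for the graph distance, $B(A,l)=\{x\in V:\dist(x,A)\leq l\}$, and
\[
\deg(A)=\sum_{x\in A}\deg(x),
\]
degrees being always taken in $G$. By a \emph{subtree} we mean a finite subgraph of $G$, not necessarily induced, which is a tree and contains $o$. We root it at $o$ and call \emph{leaves} its vertices with no child. Thus $o$ is a leaf only in the subtree $\{o\}$. Two subtrees with the same vertices and different edges are distinct, but in expressions such as $|T|$, $\deg(T)$ or $x\in T$, the letter $T$ stands for the vertex set.

We use the graphical construction of the contact process. Each vertex carries a Poisson process of recovery marks with rate $1$, each oriented edge carries a Poisson process of arrows with rate $\lambda$, and all of these are independent. An \emph{active path} moves forward in time, may follow finitely many arrows, and meets no recovery mark. The contact process started from $o$ is
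\[
\xi(t)=\{x\in V:\text{ there is an active path from $(o,0)$ to $(x,t)$}\}.
\]
It \emph{survives} if $\xi(t)\neq\emptyset$ for all $t$. For a set $W\ni o$, we define $\xi_W$ in the same way, using only the paths which stay in $W$.

Since $\xi(1)$ contains any given vertex with positive probability, almost sure extinction from $o$ implies almost sure extinction from any vertex. It then implies extinction from any finite set, by taking unions. So it is enough to study $\xi$.

\subsection{The tree process}

Fix a finite set $W\ni o$, and let $\kT_W$ be the set of subtrees whose vertices lie in $W$.

\begin{defi}
The \emph{tree process} $(X(t),t\geq0)$ takes values in $\kT_W\cup\{\emptyset\}$ and starts from $\{o\}$. It is driven by the graphical construction as follows.
\begin{itemize}
\item At an arrow from a vertex $x$ of the current tree to a vertex $y\in W$ which is not in the tree, add the vertex $y$ and the edge $\{x,y\}$.
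\item At a recovery mark on a leaf of the current tree, delete this leaf, together with the edge to its parent if it has one.
\end{itemize}
All other arrows and marks are ignored.
\end{defi}

The next lemma is the heart of the proof.

\begin{lemm}\label{lem:tree}
We have $\xi_W(t)\subset X(t)$ for all $t\geq0$. Moreover, $X$ is almost surely absorbed at $\emptyset$, and for every $T\in\kT_W$,
\begin{equation}\label{eq:occupation}
\E\int_0^\infty\ind_{\{X(t)=T\}}\,dt=\lambda^{|T|-1}.
\end{equation}
\end{lemm}

\begin{proof}
The inclusion holds at time $0$, and we check that each arrow or mark inside $W$ preserves it. If an arrow from $x$ adds $y$ to $\xi_W$, then $x$ is in $\xi_W$, hence in $X$, so $y$ is in $X$ after the arrow. If a vertex is deleted from $X$, this happens at one of its recovery marks, so it is not in $\xi_W$ after the mark.

The process $X$ is a Markov chain on a finite set. If $T'\in\kT_W$ is obtained from $T\in\kT_W$ by attaching one leaf, then $X$ jumps from $T$ to $T'$ at rate $\lambda$, and from $T'$ to $T$ at rate $1$. The only other transition is from $\{o\}$ to $\emptyset$, at rate $1$. Let us add a transition from $\emptyset$ to $\{o\}$ at rate $\lambda$. The new chain is irreducible, since any tree can be removed leaf by leaf. In particular $X$ reaches $\emptyset$. The new chain also satisfies detailed balance with respect to the measure
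\[
\mu(T)=\lambda^{|T|},\qquad \mu(\emptyset)=1.
\]
For a finite irreducible chain, the mean times spent in the various states during a cycle from a given state back to itself are proportional to the invariant measure \cite[Chapter 3]{Norris}. Here a cycle from $\emptyset$ consists of a holding time at $\emptyset$, with mean $1/\lambda$, followed by a copy of $X$ run until absorption. The mean time spent in $T$ is therefore $\mu(T)/\lambda$.
\end{proof}

\begin{prop}\label{prop:survival}
Let $b_W(T)$ be the number of edges of $G$ between $T$ and $V\setminus W$. Then
\[
\P\{\xi\text{ survives}\}\leq\sum_{T\in\kT_W}b_W(T)\,\lambda^{|T|}.
\]
\end{prop}

\begin{proof}
Let $N$ be the number of arrows $(x,t)\to(y,t)$ with $x\in X(t)$ and $y\notin W$. The arrows pointing out of $W$ are independent of $X$. Hence, by \eqref{eq:occupation}, the sum in the statement equals $\E[N]$. If an active path from $(o,0)$ leaves $W$, the first arrow by which it does so starts from a vertex of $\xi_W(t)\subset X(t)$, so $N\geq1$. Thus, on $\{N=0\}$, we have $\xi=\xi_W\subset X$ and the process dies out.
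\end{proof}

\subsection{A criterion for extinction}

It remains to count subtrees. We use the classical percolation argument for lattice animals, see \cite[Chapter 5]{Kesten}.

\begin{lemm}\label{lem:count}
For $K\geq1$ and $n\geq 1$, there are at most $(e(K+1))^n$ subtrees $T$ with $|T|=n$ and $\deg(T)\leq Kn$.
\end{lemm}

\begin{proof}
Consider bond percolation on $G$ with parameter $p=1/(K+1)$. For such a subtree $T$, the event that the edges of $T$ are open and that all other edges touching $T$ are closed has probability at least $p^n(1-p)^{Kn}\geq(p/e)^n$. These events are disjoint, since on each of them $T$ is the open cluster of $o$.
\end{proof}

\begin{theo}\label{theo:criterion}
Let $K\geq1$. Suppose that every ball around $o$ is contained in a finite set $W$ with the following property:
\begin{equation}\label{eq:hyp}
\begin{gathered}
\deg(A)\leq K|A|\quad\text{for every connected set $A\subset W$}\\
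\text{which contains $o$ and has a neighbour outside $W$.}
\end{gathered}
\end{equation}
Then
\[
\lambda_c\geq\frac{1}{e(K+1)}.
\]
In particular, this holds if $\deg(A)\leq K|A|$ for all finite connected sets $A\ni o$.
\end{theo}

\begin{proof}
Let $\lambda<1/(e(K+1))$ and let $l\geq1$ be an integer. Choose $W\supset B(o,l)$ satisfying \eqref{eq:hyp}. If $T\in\kT_W$ has $b_W(T)>0$, then $|T|>l$ and $b_W(T)\leq\deg(T)\leq K|T|$. Proposition \ref{prop:survival} and Lemma \ref{lem:count} give
\[
\P\{\xi\text{ survives}\}\leq\sum_{n>l}Kn\,\big(e(K+1)\lambda\big)^n,
\]
which tends to $0$ as $l\to\infty$.
\end{proof}

\section{Extinction on random geometric graphs and Delaunay triangulations}\label{sec:random}

Both graphs have vertex set $\kP$. In the geometric graph with parameter $R$, two points are adjacent when $\|x-y\|<R$, where $\|\cdot\|$ is the Euclidean norm. In the Delaunay triangulation, they are adjacent when their Voronoi cells share a face of dimension $d-1$. All we shall use about a Delaunay edge is that its endpoints lie on the boundary of an open ball containing no point of $\kP$. To see this, take a point of the common face as the centre.

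\begin{prop}\label{prop:degrees}
In either graph, almost surely, for every vertex $o$ there exists $K<\infty$ such that $\deg(A)\leq K|A|$ for all finite connected sets $A\ni o$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Proposition \ref{prop:degrees} and Theorem \ref{theo:criterion} show that $\lambda_c(G)>0$ almost surely. Since $\lambda_c(G)$ is unchanged when $\kP$ is translated, it is almost surely constant by ergodicity.
\end{proof}

Proposition \ref{prop:degrees} is an estimate on greedy lattice animals in the sense of Cox, Gandolfi, Griffin and Kesten \cite{CGGK}. For the Delaunay triangulation it is not new: Pimentel and Rossignol \cite{PR} prove a stronger, quantitative form. We give a direct proof, which covers both graphs at once. Throughout, $c$ denotes a constant which depends only on $d$ and may change from line to line.

\subsection{Bad boxes are far apart}

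For an integer $k\geq1$, a \emph{$k$-box} is a set $z+[0,k)^d$ with \emph{corner} $z\in k\Z^d$. It is \emph{bad} if it contains either no point of $\kP$ or more than $2k^d$ points. For fixed $k$, the $k$-boxes are bad independently of each other. By the Chernoff bound, each is bad with probability at most $e^{-k^d}+(e/4)^{k^d}\leq2e^{-k/3}$. Set $q=2d+2$.

\begin{lemm}\label{lem:boxes}
Almost surely, the following holds for all large $k$. If $m\geq1$ and $z_1,\ldots,z_m$ are the corners of distinct bad $k$-boxes, then, with $z_0=0$,
\begin{equation}\label{eq:far}
\sum_{i=1}^m\|z_i-z_{i-1}\|>mk^q.
\end{equation}
\end{lemm}

\begin{proof}
The number of sequences $(z_1,\ldots,z_m)$ in $\Z^d$ which violate \eqref{eq:far} is at most
\[
\sum_{z_1,\ldots,z_m}\exp\Big(m-k^{-q}\sum_{i=1}^m\|z_i-z_{i-1}\|\Big)
=\Big(e\sum_{z\in\Z^d}e^{-\|z\|/k^q}\Big)^m\leq(ck^{qd})^m.
\]
So the statement fails for a given $k$ with probability at most $\sum_{m\geq1}(ck^{qd}e^{-k/3})^m$. This is summable over large $k$, and the Borel--Cantelli lemma applies.
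\end{proof}

\subsection{Proof of Proposition \ref{prop:degrees}}

Fix a realisation of $\kP$ for which Lemma \ref{lem:boxes} holds, and a vertex $o$. Set $a=2\sqrt d$. Let $k_0\geq8a$ be an integer such that \eqref{eq:far} holds for all $k\geq k_0$, with also $k_0\geq R$ in the case of the geometric graph. One more lower bound on $k_0$ will be imposed at the end. For $x\in\kP$, define
\[
\ell(x)=\min\{k\geq k_0:\text{ no bad $k$-box is within distance $ak$ of $x$}\}.
\]
This is finite, by \eqref{eq:far} with $m=1$. We claim that
\begin{equation}\label{eq:local}
\text{the edges at $x$ have length at most $a\ell(x)$,}\qquad\text{and}\qquad\deg(x)\leq c\,\ell(x)^d.
\end{equation}
Write $k=\ell(x)$. The first assertion is clear for the geometric graph. If a Delaunay edge at $x$ were longer than $ak$, then $x$ would lie on the boundary of an empty open ball of radius larger than $\sqrt d\,k$. Shrinking this ball towards $x$, we could take its radius equal to $\sqrt d\,k$. The $k$-box containing its centre would then lie inside the ball. This box would be bad and within distance $ak$ of $x$, a contradiction. The second assertion follows, because the neighbours of $x$ lie in at most $c$ $k$-boxes, none of which is bad.

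Now let $A\ni o$ be finite and connected, and set
\[
S=\sum_{x\in A}\ell(x)^d.
\]
By \eqref{eq:local} we have $\deg(A)\leq cS$, so it suffices to bound $S$. By \eqref{eq:local} again, a spanning tree of $A$ has Euclidean length at most $aS$. Going around this tree gives a walk from $o$, of length at most $2aS$, which visits all of $A$.

Fix $k\geq k_0$, and let $m$ be the number of bad $k$-boxes within distance $ak$ of $A$. For each of them, choose a point of $A$ within distance $ak$ of the box, hence within distance $2ak$ of its corner. List the boxes in the order in which the walk first visits the chosen points, breaking ties arbitrarily. Then \eqref{eq:far} and the triangle inequality give
\[
mk^q\leq\|o\|+2aS+4akm.
\]
Since $4ak\leq k^q/2$ and $S\geq1$, it follows that $m\leq c(1+\|o\|)Sk^{-q}$.

A point $x\in A$ with $\ell(x)=k+1$ is within distance $ak$ of one of these $m$ boxes, and the $(k+1)$-box containing it is not bad. At most $c$ boxes of side $k+1$ are within distance $ak$ of a given $k$-box, so there are at most $cmk^d$ such points $x$. Summing over $k$ and recalling that $q=2d+2$, we get
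\[
S\leq k_0^d|A|+c(1+\|o\|)\,S\sum_{k\geq k_0}k^{-2}.
\]
The constant $c$ depends neither on $A$ nor on $k_0$. We may therefore take $k_0$, independently of $A$, so large that the last term is at most $S/2$. Then $S\leq2k_0^d|A|$, which completes the proof.\qed

\begin{rema}
For the geometric graph there is an even shorter argument, which gives an explicit constant. Summing \eqref{eq:occupation} over $T$ and letting $W$ increase to $V$ shows that, on any graph,
\begin{equation}\label{eq:time}
\E[\text{extinction time of }\xi]\leq\sum_{\text{subtrees }T}\lambda^{|T|-1}.
\end{equation}
Let $v$ be the volume of a ball of radius $R$. There are $(n+1)^{n-1}$ trees on $n+1$ labelled vertices, and the factorial moment measures of $\kP$ are Lebesgue measures. Hence the expected number of pairs $(o,T)$, where $o\in\kP\cap[0,1]^d$ and $T\ni o$ is a subtree with $n$ edges, equals
\[
\frac{(n+1)^{n-1}}{n!}\,v^n\leq(ev)^n.
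\]
For $\lambda<1/(ev)$, the sum in \eqref{eq:time} is thus almost surely finite for every $o\in\kP$. Therefore $\lambda_c\geq1/(ev)$.
\end{rema}

\section{Connection with cumulative merging}\label{sec:CMP}

We return to a general graph $G$ as in Section \ref{sec:tree} and recall the definitions of \cite{MS}. Given $\Delta\geq0$ and $\alpha\geq1$, set
\[
r(x)=\deg(x)\ind_{\{\deg(x)\geq\Delta\}},\qquad r(A)=\sum_{x\in A}r(x).
\]
A partition of $V$, whose classes are called \emph{clusters}, is \emph{admissible} if any two distinct clusters $C,C'$ satisfy
\begin{equation}\label{eq:admissible}
\dist(C,C')>\min\{r(C),r(C')\}^\alpha.
\end{equation}
The \emph{cumulatively merged partition} is the finest admissible partition. Theorem 4.1 of \cite{MS} states that $\lambda_c>0$ if $\alpha\geq5/2$ and this partition has no infinite cluster. It is contained in the following result, where $\zeta(\alpha)=\sum_{k\geq1}k^{-\alpha}$.

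\begin{theo}\label{theo:CMP}
Let $\alpha>1$ and $\Delta\geq0$. If $G$ has an admissible partition whose clusters are all finite, then
\[
\lambda_c\geq\frac{1}{e\,(\Delta+2\zeta(\alpha)+1)}.
\]
\end{theo}

\begin{proof}
Following \cite{MS}, call a union of clusters $W$ \emph{stable} if $B(C,r(C)^\alpha)\subset W$ for every cluster $C\subset W$. A union of stable sets is stable.

We first show, as is also done in \cite{MS}, that every cluster $C$ lies in a finite stable set. We use induction on the integer $r(C)$. The ball $B(C,r(C)^\alpha)$ is finite, so it meets finitely many other clusters $C'$. By \eqref{eq:admissible}, each of them has $r(C')<r(C)$; in particular there is none if $r(C)=0$. By induction, each $C'$ lies in a finite stable set, and the union of $C$ with these sets is finite and stable.

Consequently, every ball around $o$ lies in a finite stable set $W$. Let us check \eqref{eq:hyp} for such a set. Let $A\subset W$ be connected, with a neighbour $y\notin W$. For an integer $k\geq1$, let $n_k$ be the number of clusters $C$ which meet $A$ and have $r(C)\geq k$. Any such cluster lies in $W$, so $\dist(C,y)>k^\alpha$. Since $A$ connects $C$ to a neighbour of $y$, it contains a vertex at each distance $0,1,\ldots,\lfloor k^\alpha\rfloor$ from $C$. In particular,
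\[
|A\cap B(C,k^\alpha/2)|\geq k^\alpha/2.
\]
By \eqref{eq:admissible}, these $n_k$ balls are disjoint. Hence $n_k\leq2|A|k^{-\alpha}$, and
\[
\deg(A)\leq\Delta|A|+\sum_{C:\,C\cap A\neq\emptyset}r(C)
=\Delta|A|+\sum_{k\geq1}n_k\leq\big(\Delta+2\zeta(\alpha)\big)|A|.
\]
Theorem \ref{theo:criterion} now applies with $K=\Delta+2\zeta(\alpha)$.
\end{proof}

\section{Questions and possible extensions}\label{sec:questions}

M\'enard and Singh ask whether their criterion remains true for $\alpha=1$. We do not settle this, and Theorem \ref{theo:criterion} cannot do so. Indeed, take the half-line $\{1,2,\ldots\}$ and, for each $j\geq3$, attach $2^{j-1}$ pendant vertices to every odd multiple of $2^j$. For $\Delta=3$ and $\alpha=1$, the partition into singletons is admissible. Yet the average degree of $\{1,\ldots,n\}$ tends to infinity, so the hypothesis of Theorem \ref{theo:criterion} fails for every $K$. Is $\lambda_c=0$ on this graph?

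\medskip

Theorem \ref{theo:criterion} requires neither an embedding in $\R^d$ nor polynomial growth. It is therefore natural to ask which other random graphs satisfy its hypothesis. The uniform infinite planar triangulation, suggested in \cite{MS} as a test for cumulative merging, would be an interesting case.

\end{document}
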